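\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecturep}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{Pairwise intersections in Tverberg partitions:\\ a disproof of Reay's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It takes $(r-1)(d+1)+1$ points in $\R^d$ to force a partition into $r$ sets whose convex hulls have a common point. Reay conjectured in 1979 that just as many points are needed if we only ask that every $k$ of the hulls intersect, even for $k=2$. We disprove this conjecture. For every $d\ge 75$ and $\eps>0$, if $r$ is large enough then any $(d+1)r-r^{1-\eps}$ points in $\R^d$ can be split into $r$ sets whose convex hulls intersect pairwise.
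\end{abstract}

\section{Introduction}

The exact number of points that forces a partition with overlapping parts was found by Tverberg.

\begin{theoremp}[Tverberg's theorem \cite{Tve66}]
Any $(r-1)(d+1)+1$ points in $\R^d$ can be split into $r$ sets whose convex hulls have a common point. In general, fewer points do not suffice.
\end{theoremp}

Many variations of this theorem ask what it costs to demand more of the partition. The parts may be required to be colourful \cite{BMZ15,Sob26}. Sober\'on \cite{Sob15} showed that colourful parts which reach their common point with equal coefficients need $(r-1)d+1$ colour classes, and he bounded the cost of an intersection that survives the removal of some classes. Here we study the opposite question: is anything saved by demanding less?

For $2\le k\le r$, let $T(d,r,k)$ be the least $n$ such that any $n$ points in $\R^d$ can be split into $r$ sets, every $k$ of which have intersecting convex hulls. Reay conjectured that nothing is saved.

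\begin{conjecturep}[Reay's relaxed Tverberg conjecture \cite{Rea79}]
For all $d\ge1$ and $2\le k\le r$ we have $T(d,r,k)=(r-1)(d+1)+1$.
\end{conjecturep}

For $k\ge d+1$ this follows from Helly's theorem. Perles and Sigron \cite{PS16} proved it for $k\ge\lfloor (d+3)/2\rfloor$, which includes the plane, and in several cases where $r$ is small. They also expressed doubts about the general statement. Lower bounds for $T(d,r,k)$ were given by Asada et al.\ \cite{Asa18}, and the history of the problem can be found in \cite{BS18}. As far as we know, no triple with $T(d,r,k)<(r-1)(d+1)+1$ was known.

For a particular set of points it is easy to gain something. Take four rays from the centre of a regular tetrahedron through its vertices, with three points on each. Every point of $\R^3$ lies in a half-space containing only three of these twelve points, so there is no Tverberg partition into four parts. Now label the points of the four rays, from the inside out, by
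$$
(2,3,4),\qquad (1,4,3),\qquad (4,1,2),\qquad (3,2,1).
$$
Each label defines a triangle. Any two triangles share two rays and appear on them in opposite orders, so they intersect. To disprove the conjecture, however, we need a gain for \emph{every} set of points. This is our main result.

\begin{theorem}\label{main}
Let $d\ge75$ and $\eps>0$. If $n$ is large enough, then any $n$ points in $\R^d$ can be split into at least $\frac{n}{d+1}+n^{1-\eps}$ sets whose convex hulls intersect pairwise.
\end{theorem}

Merging parts if there are too many, we obtain the following.

\begin{corollary}
Let $d\ge 75$ and $\eps>0$. For all sufficiently large $r$ we have $T(d,r,2)\le (d+1)r-r^{1-\eps}$. In particular, Reay's conjecture is false.
\end{corollary}

One ingredient is a coloured statement with only $d$ colour classes. A set is colourful if it has exactly one point of each class. The planar case is due to Pach, Rubin and Tardos \cite{PRT21}, and our proof adapts their method.

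\begin{theorem}\label{crossing}
Let $d\ge2$, $\eps>0$, and let $m$ be large enough. Let $X_1,\dots,X_d$ be disjoint sets of $m$ points each, whose union is in general position in $\R^d$. Then there are $m^{1-\eps}$ disjoint colourful sets whose convex hulls intersect pairwise.
\end{theorem}

Theorem \ref{crossing} is proved in section \ref{sec-crossing}. In section \ref{sec-packing} we find a point $o$ such that almost all the given points can be packed, in a very flexible way, into simplices containing $o$. The only obstacle to this flexibility is a partition of the points into at most $d+1$ classes, each of which contributes a fixed number of vertices to almost every such simplex. In section \ref{sec-main} we prove theorem \ref{main} by saving points of every class. For this we use some parts with at most $d$ vertices, which miss $o$ but meet all the other parts. Section \ref{sec-remarks} says what remains open.

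\section{Preliminaries}

We identify $p\in\R^d$ with the vector $(p,1)\in\R^{d+1}$. Two finite sets \emph{meet} if their convex hulls intersect, or equivalently if the cones they generate share a non-zero vector. We write $A+p$ for $A\cup\{p\}$. General position means that any $d+1$ of the points are affinely independent. Implicit constants depend only on $d$. A \emph{box} is a product $X_1\times\dots\times X_j$ of finite sets of points, called its \emph{sides}.

We use the centrepoint theorem, the $\eps$-net theorem and the Sauer--Shelah lemma (see \cite{Mat02}), the product Ramsey theorem \cite{GRS90}, and the three results below. A non-vertical line in the plane passes \emph{under} a point if the point is on or above it.

\begin{itemize}
\item[(A)] \emph{Simplicial partitions} \cite{Mat92}. Let $X\subset\R^d$ be in general position, $2\le d<s<|X|$ and $K=|X|/s$. Then $X$ can be split into \emph{cells} of between $s$ and $2s$ points, each enclosed in a polytope with $O(1)$ vertices, so that every hyperplane meets $O(K^{1-1/d})$ of the polytopes.

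\item[(B)] \emph{Cuttings} \cite{CF90,Mat02}. Given $0<\theta<1$ and a finite family of non-vertical lines, possibly with repetitions, the plane can be covered by $O(\theta^{-2})$ convex \emph{regions} with the following properties. Each region is defined by $O(1)$ linear equations and inequalities. For each region, all but a fraction $\theta$ of the lines pass under all of its points or under none.

\item[(C)] \emph{Edge colourings} \cite{MR00}. Fix $j$. If a $j$-uniform hypergraph has degrees at most $D$ and codegrees at most $D'$, and $D/D'$ is large, then its edges can be split into $\bigl(1+O((D'/D)^{1/(2j)})\bigr)D$ matchings.
\end{itemize}

Taking $\theta=\alpha/2$ in (B) and using the pigeonhole principle gives the following.

\begin{itemize}
\item[(B$'$)] Given finite families of points and non-vertical lines, suppose that the line passes under the point in a fraction $\alpha$ of the pairs. Then some region contains a fraction $\Omega(\alpha^3)$ of the points, and a fraction $\Omega(\alpha^3)$ of the lines pass under all of it.
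\end{itemize}

A function of several points is \emph{multi-affine} if it is affine in each of them. The main example is a determinant.

\begin{lemma}\label{cells}
Let $j=O(1)$, and let $X_1,\dots,X_j$ be split as in (A) with the same $K$. Let $\psi$ be a multi-affine function of $j$ points. Choose one cell of each $X_l$ uniformly and independently. With probability $1-O(K^{-1/d})$, the sign of $\psi$ is constant on the product of the enclosing polytopes.
\end{lemma}

\begin{proof}
If the sign is not constant, then it differs at two tuples of vertices, and we may assume they differ in a single position $l$. The $l$-th polytope then meets one of $O(1)$ hyperplanes determined by the other polytopes. This has probability $O(K^{-1/d})$.
\end{proof}

We prove theorem \ref{main} by contradiction. Suppose that it fails for some $d\ge75$ and $\eps>0$. Then there is a sequence of counterexamples $P$ with $n=|P|\to\infty$. The conclusion of the theorem is preserved under limits of point sets, so we may take them in general position. Fix a non-principal ultrafilter on the indices of the sequence. All objects built from $P$ depend on the index, and statements about them are meant for a set of indices in the ultrafilter.

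A non-negative quantity is \emph{negligible} if it is at most $n^{-\beta}$ for some fixed $\beta>0$, and \emph{substantial} otherwise. A product of two substantial quantities is substantial, and a negligible quantity divided by a substantial one is negligible. The letter $\nu$ denotes a negligible quantity that may change from line to line. A family of $j$-tuples or $j$-subsets of $P$ is negligible or substantial if its \emph{density}, its size divided by $n^j$, is.

The next lemma is a form of the same-type lemma \cite{BV98} with polynomial bounds. Statements of this kind appear in \cite{FPS16,Rub24}.

\begin{lemma}\label{boxes}
Let $j=O(1)$ and let $E\subset P^j$ have substantial density $\alpha$. Given $O(1)$ multi-affine functions, there is a box in $P^j$ on which each has constant sign and which contains $\Omega(\alpha^{O(1)})n^j$ members of $E$.
\end{lemma}

\begin{proof}
Split $P$ as in (A), with $K$ a large constant multiple of $\alpha^{-d}$. By lemma \ref{cells}, at least half of $E$ lies in products of cells on which all the signs are constant. There are at most $K^j$ such products.
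\end{proof}

Let $j\in\{d,d+1\}$. Two $j$-tuples $(p_l)$ and $(q_l)$ are \emph{linked} if $\{p_l:l\in I\}$ meets $\{q_l:l\in I\}$ for every set $I$ of $d-5$ positions. The next lemma is the only place where we need $d$ to be large.

\begin{lemma}\label{linking}
Let $j\in\{d,d+1\}$ and let $E\subset P^j$ have substantial density $\alpha$. There are boxes $Z^0,\dots,Z^{d+1}\subset P^j$, each containing $\Omega(\alpha^{O(1)})n^j$ members of $E$, such that any two tuples from different boxes are linked.
\end{lemma}

\begin{proof}
We first show that there is $R=R(d)$ such that any box in $P^j$ with disjoint sides of size $R$ contains $d+2$ disjoint, pairwise linked tuples. Order each side. By the product Ramsey theorem we can shrink the sides to size $d+2$ so that the orientation of $d+1$ points, listed side by side and in order, depends only on how many come from each side. Permute each side independently and uniformly at random. This gives $d+2$ disjoint tuples.

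Fix two of these tuples and a set $I$ of $d-5$ positions. Condition on the unordered pairs $p_l<p'_l$, $l\in I$, that they use. Which point goes to which tuple is described by a uniformly random vector $\omega\in\{\pm1\}^I$. Call $\omega$ \emph{bad} if the two resulting sets do not meet. Then there is a linear function $\varphi$ on $\R^{d+1}$ with $\omega_l\varphi(p'_l)>0>\omega_l\varphi(p_l)$ for all $l\in I$. It vanishes at an interior point $q_l$ of each segment $p_lp'_l$.

Let $J\subset I$ have seven elements. The $d+2$ vectors $q_l$ ($l\in I$) and $p'_i$ ($i\in J$) are linearly dependent. By Cramer's rule, the coefficient of $p'_i$ is the determinant of the other $d+1$ vectors, up to a fixed sign. Expand each $q_l$ in terms of $p_l$ and $p'_l$. This determinant becomes a positive combination of determinants that use both points of the sides in $J\setminus\{i\}$ and one point of each other side in $I$. These all have the same sign. So the coefficient of $p'_i$ has a non-zero sign $\tau_i$ that does not depend on the $q_l$. Applying $\varphi$ to the dependence shows that $\omega|_J\ne\tau$.

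Thus the bad vectors shatter no seven positions. By the Sauer--Shelah lemma there are at most $\sum_{i\le6}\binom{d-5}{i}\le\binom{d+1}{6}$ of them. The probability that some two tuples are not linked is therefore at most
$$
\binom{d+2}{2}\binom{d+1}{6}^2\,2^{5-d}\le\frac{32\,d^{14}}{720^2\cdot2^{d}}<1,
$$
since $d\ge75$. This proves the first claim.

By repeated use of H\"older's inequality, there are at least $\alpha^{R^j}n^{jR}$ ways to choose $j$ sequences of $R$ points whose product lies in $E$. Only $O(n^{jR-1})$ of them repeat a point. Hence the sequences of $d+2$ disjoint, pairwise linked members of $E$ have density $\Omega(\alpha^{R^j})$ in $P^{j(d+2)}$. Whether two disjoint sets meet is determined by the signs of the determinants of their points. Lemma \ref{boxes} now gives the boxes.
\end{proof}

\section{Proof of theorem \ref{crossing}}\label{sec-crossing}

Fix a point $z$ on no hyperplane spanned by the given points. A box $Y=Y_1\times\dots\times Y_d$ with $Y_l\subset X_l$ is \emph{separated} if $\det(z,q_1,\dots,q_d)\ne0$ for all $q\in\prod_l\conv Y_l$. In that case let $\varphi_q$ be the affine function that vanishes at $q_1,\dots,q_d$ and equals $-1$ at $z$. Every hyperplane that meets all the sets $\conv Y_l$ is the zero set of some $\varphi_q$.

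For $p,p'\in Y_l$, write $p\prec p'$ if $\varphi_q(p)\ge0$ implies $\varphi_q(p')>0$ for all $q$. This is a strict partial order on $Y_l$. We need two facts about it.

First, if $a,b\in Y$ satisfy $a_1\prec b_1$ and $b_2\prec a_2$, then they meet. Otherwise a hyperplane separates them strictly. It crosses every segment $a_lb_l$, so it is the zero set of some $\varphi_q$, and this contradicts one of the two relations.

Second, call two distinct points $p,p'\in Y_l$ an \emph{ambiguous} pair if some $\varphi_q$ vanishes at both. Incomparable pairs are ambiguous. Indeed, if $p,p'$ are incomparable, then $\varphi_q(p)-\varphi_q(p')$ takes a value $\ge0$ and a value $\le0$ on the convex set of those $q$ with $q_l$ in the segment $pp'$. So it is zero at some such $q$, and then $\varphi_q$ vanishes on the whole segment.

We say that $Y$ is \emph{$(s,\xi)$-clean} if it is separated, its sides have size $s$, and it has at most $\xi s^2$ ambiguous pairs.

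\begin{lemma}\label{split}
Let $Y$ be $(s,\xi)$-clean, with $s\ge16k$ and $0<\xi\le 1/(256k)$. Then $Y$ contains at least $k/2$ boxes with disjoint sides, each $(\lfloor s/(16k)\rfloor,O(\xi))$-clean, such that any two tuples from different boxes meet.
\end{lemma}

\begin{proof}
Let $s'=\lfloor s/(16k)\rfloor$, so that $s'\ge8\xi s$. From each $Y_l$ discard the points that lie in more than $4\xi s$ ambiguous pairs. At least $s/2$ points remain, and we list them in a linear extension of $\prec$. A point listed between two incomparable points is incomparable with one of them. So two points with at least $s'$ points between them are comparable. Taking $8k$ consecutive intervals of length $s'$, we find blocks $Y_l^i$ of size $s'$ and single points $z_l^i$ with
$$
Y_l^1\prec z_l^1\prec Y_l^2\prec z_l^2\prec\dots\prec Y_l^{2k}.
$$

For $\mathbf i\in\{1,\dots,2k\}^d$ let $Y^{\mathbf i}=\prod_lY_l^{i_l}$. If $q\in\prod_l\conv Y_l^{i_l}$, then $\varphi_q(z_l^i)$ is negative for $i<i_l$ and positive for $i\ge i_l$. So these signs determine $\mathbf i$. The affine functions that equal $-1$ at $z$ and vanish at two given points form a space of dimension $d-2$. They have $O(k^{d-2})$ sign patterns on the points $z_l^i$. Hence a pair is ambiguous in $O(k^{d-2})$ of the boxes $Y^{\mathbf i}$, and in none unless it is ambiguous in $Y$.

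Choose $e_2,\dots,e_d\in\{1,\dots,k\}$ uniformly and independently, and take the $k$ boxes with indices
$$
(i,\ k+e_2-i,\ i+e_3,\ \dots,\ i+e_d),\qquad i=1,\dots,k.
$$
Their sides are disjoint, and tuples from different boxes meet by the first fact. Each $Y^{\mathbf i}$ is chosen with probability at most $k^{1-d}$, so the expected total number of ambiguous pairs is $O(\xi s^2/k)$. For some choice, half of the boxes have $O(\xi s^2/k^2)=O(\xi)s'^2$ ambiguous pairs each.
\end{proof}

\begin{proof}[Proof of theorem \ref{crossing}]
Fix $L$ with $L/(L+3d+1)>1-\eps$. Let $k=\lfloor m^{1/(L+3d+1)}\rfloor$ and $s=\lfloor m/k^{3d}\rfloor\ge k^{L+1}$. Split each $X_l$ as in (A) and choose one cell of each at random. By lemma \ref{cells}, the resulting box is separated with probability $1-O(k^{-3})$. For two points $p,p'$ of one cell, apply the same lemma to the determinant of $p$, $p'$ and one point from each of the other $d-1$ cells. It shows that the pair is ambiguous with probability $O(k^{-3})$. Trimming the cells to size $s$, we get an $(s,k^{-2})$-clean box.

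Since $L$ is fixed and $k$ is large, we can apply lemma \ref{split} for $L$ rounds. This gives at least $(k/2)^L\ge m^{1-\eps}$ non-empty boxes. Take one tuple from each.
\end{proof}

\section{Packing simplices around a point}\label{sec-packing}

Let $o$ be a point on no hyperplane spanned by $P$. A \emph{circuit} is a set of $d+1$ points of $P$ whose convex hull contains $o$. Given a circuit $\Delta$ and $p\in P$, take the largest $s$ with $o-sp\in\cone\Delta$. This vector lies in $\cone F$ for a unique $d$-set $F\subset\Delta$, and $F$ is the only $d$-subset of $\Delta$ for which $F+p$ is a circuit. We write $\Delta[p]=F+p$. For a fixed $p$, each circuit through $p$ is equal to $\Delta[p]$ for at most $n$ circuits $\Delta$.

We first choose $o$. The proof combines matrix scaling \cite{Sin64} with the known fact that a centrepoint lies in many simplices \cite{Wag03}.

\begin{lemma}\label{centre}
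We can choose $o$ so that every point of $P$ lies in $\Omega(n^d)$ circuits, and there are weights $\pi(\Delta)=\Theta(n^{-d})$ on all the circuits whose sums $\pi(p)=\sum_{\Delta\ni p}\pi(\Delta)$ satisfy $\sum_{p\in P}|\pi(p)-1|=O(1)$.
\end{lemma}

\begin{proof}
Let $w$ be a probability distribution on $P$. A centrepoint of $w$ is a point that lies in $\conv S$ whenever $w(S)>d/(d+1)$. Centrepoints form a non-empty compact convex set, and this correspondence has a closed graph. By the $\eps$-net theorem, a sample from $w$ of a suitable constant size contains a given centrepoint in its convex hull with probability at least $1/2$. By Carath\'eodory's theorem, a sample of $d+1$ points does so with probability at least some $\theta_0=\theta_0(d)>0$. Put $\theta=\theta_0/(2d+2)$.

Take $\rho>0$ so small that, for each $x\in\conv P$, the spanned hyperplanes that meet the ball $B(x,\rho)$ have a common point. A point lies on $O(n^{d-1})$ spanned hyperplanes. So only $O(n^d)$ simplices spanned by $P$ have a boundary that meets $B(x,\rho)$.

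Let $D_p(x,w)$ be the probability that a uniformly random point of $B(x,\rho)$ lies in $\conv\{p,q_1,\dots,q_d\}$, where the $q_i$ are drawn independently from $w$. It is continuous in $(x,w)$. By Kakutani's fixed point theorem there are $x$ and $w$ such that $x$ is a centrepoint of $w$ and $w_p$ is proportional to $1/\max\{\theta,D_p(x,w)\}$. In particular $w_p=\Theta(1/n)$ for all $p$.

Let $o$ be any point of $B(x,\rho)$ on no spanned hyperplane. A sample of $d+1$ points is a circuit with probability at least $\theta_0-O(1/n)$. In that case some $d$ of them form a circuit with $p$. So the probability $D^o_p$ that $\{p,q_1,\dots,q_d\}$ is a circuit is at least $\theta$, and $p$ lies in $\Omega(n^d)$ circuits. Averaging over $o$ gives $D_p(x,w)\ge\theta$. Hence $w_pD_p(x,w)$ is a number $\lambda=\Theta(1/n)$ independent of $p$.

Fix such an $o$ and put $\pi(\Delta)=\frac{d!}{\lambda}\prod_{p\in\Delta}w_p$, so that $\pi(p)=w_pD_p^o/\lambda$. Only simplices whose boundary meets $B(x,\rho)$ contribute to $\sum_pw_p|D^o_p-D_p(x,w)|$. This sum is therefore $O(1/n)$, and dividing by $\lambda$ finishes the proof.
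\end{proof}

We keep this $o$ from now on. Let $J(p,q)$ be the number of $d$-sets $F$ such that $F+p$ and $F+q$ are both circuits, with $J(p,p)=0$. Put $J(S,S')=\sum_{p\in S,q\in S'}J(p,q)$. The exchange $\Delta\mapsto\Delta[p]$ shows that
\begin{equation}\label{degree}
J(p,q)\le n^d\qquad\text{and}\qquad\sum_qJ(p,q)=\Omega(n^{d+1})\quad\text{for every }p.
\end{equation}
Given a partition $P=C_1\cup\dots\cup C_g$, the \emph{type} of a set $A$ is the vector $(|A\cap C_c|)_{c\le g}$. The next lemma is in the spirit of the lattice obstructions to perfect matchings of Keevash and Mycroft \cite{KM15}.

\begin{lemma}\label{classes}
There are a partition of $P$ into \emph{classes} $C_1,\dots,C_g$, positive integers $\mu_1,\dots,\mu_g$ with sum $d+1$, and a substantial $h_0\le1$ such that:
\begin{itemize}
\item[(i)] the circuits whose type is not $\mu=(\mu_1,\dots,\mu_g)$ form a negligible family;
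\item[(ii)] $\bigl||C_c|-\mu_cn/(d+1)\bigr|\le\nu n$ for every $c$;
\item[(iii)] $J(S,P\setminus S)\ge h_0|S|n^{d+1}$ whenever $S\subset C_c$ and $|S|\le|C_c|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a partition \emph{closed} if every class $C$ is substantial and satisfies $J(C,P\setminus C)\le\nu n^{d+2}$. The trivial partition is closed. By (\ref{degree}), each class of a closed partition has size $\Omega(n)$, so there is a closed partition with the largest possible number of classes. We take this one.

For (iii), consider a non-empty $S$ minimising $J(S,P\setminus S)/(|S|n^{d+1})$. If $|S|$ is less than a small constant times $n$, this ratio is $\Omega(1)$ by (\ref{degree}). Otherwise it is substantial, or we could split off $S$ and get a closed partition with one more class.

Let $\Delta,\Delta'$ be disjoint circuits, and consider the polytope of non-negative solutions of $\sum_{p\in\Delta\cup\Delta'}\lambda_pp=o$. Its vertices correspond to the circuits in $\Delta\cup\Delta'$, and its edges to exchanges of one point. Its graph is connected. So if $\Delta$ and $\Delta'$ have different types, their union contains circuits $F+p$ and $F+q$ with $p$ and $q$ in different classes. Since the partition is closed, this happens for a negligible family of pairs. The most common type $\mu$ has $\Omega(n^{d+1})$ circuits, and (i) follows.

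Summing $\pi(p)$ over $P$ and over $C_c$ now gives (ii). It also shows that $\mu_c\ge1$.
\end{proof}

Note that $g\le d+1$. Circuits of type $\mu$ are called \emph{balanced}. There is a negligible set $P_0\subset P$ such that every $p\notin P_0$ lies in at most $\nu n^d$ unbalanced circuits and has $|\pi(p)-1|\le\nu$. We put
$$
h=h_0/\log n,
$$
which is substantial and tends to $0$.

\begin{lemma}\label{packing}
Let $Y\subset P$ have size $O(h^2n)$, and let $\mathcal W$ be a family of $O(h^3n^{d+1})$ circuits. Suppose that each point $b$ outside a negligible set is given a family $\mathcal L_b$ of $\Omega(n^d)$ circuits containing $b$. Then $P\setminus Y$ contains at least
$$
\min_c\,|C_c\setminus Y|/\mu_c-\nu n
$$
disjoint circuits, such that those which belong to $\mathcal W$ are taken from the families $\mathcal L_b$ of distinct points $b$.
\end{lemma}

\begin{proof}
Let $H$ be the set of points that lie in more than $hn^d$ members of $\mathcal W$. Then $|H|=O(h^2n)$. For each $b\in H\setminus(Y\cup P_0)$ that has a family $\mathcal L_b$, choose in turn a balanced member of $\mathcal L_b$ that avoids $Y$, the rest of $H$, and the earlier choices. Only $O(h^2n^d)$ members are excluded, so this is possible.

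Remove $Y$, $H$, $P_0$ and the chosen circuits from $P$. Remove further points, as few as possible, so that the remaining set $P'$ has type $r'\mu$ for an integer $r'$. We have removed $O(h^2n)$ points, and $r'$ plus the number of chosen circuits is at least $\min_c|C_c\setminus Y|/\mu_c-\nu n$. Call a circuit \emph{allowed} if it is balanced, lies in $P'$ and is not in $\mathcal W$. It suffices to find $r'-\nu n$ disjoint allowed circuits.

There are $O(hn^{d+1})$ circuits that are not allowed, and each $p\in P'$ lies in $O(hn^d)$ of them. Restrict $\pi$ to the allowed circuits and multiply it by a factor $1+O(h)$ so that its total weight is $r'$. Call the result $\pi'$. The errors $e(p)=1-\pi'(p)$, for $p\in P'$, are $O(h)$ in absolute value and add up to zero on each class.

Define $J'$ like $J$, using allowed circuits only. It vanishes on pairs from different classes, and $\sum_q(J-J')(p,q)=O(hn^{d+1})$ for each $p\in P'$. By lemma \ref{classes}(iii), if $S$ consists of at most half of $C_c\cap P'$, then
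$$
J'(S,P'\setminus S)\ge\tfrac12h_0|S|n^{d+1}.
$$
Give each pair $p,q$ the capacity $\theta J'(p,q)/n^{d+1}$, where $\theta>0$ is a small constant. Since $h/h_0\to0$, the max-flow min-cut theorem gives a flow with net inflow $e(p)$ at every $p\in P'$.

If $x$ units flow from $q$ to $p$, move weight $x/J'(p,q)$ from $F+q$ to $F+p$ for each $F$ counted by $J'(p,q)$. The weight of any circuit changes by at most $(d+1)\theta n^{-d}$ in total, so it stays positive. We obtain weights $\pi''(\Delta)=O(n^{-d})$ on the allowed circuits that add up to exactly $1$ at each point of $P'$.

Keep each allowed circuit independently with probability $D\pi''(\Delta)$, where $D$ is a small constant multiple of $n^d$. With high probability all the degrees are between $(1-n^{-1/3})D$ and $(1+n^{-1/3})D$. The codegrees are at most $n^{d-1}$. By (C), the $(1-\nu)Dr'$ or more circuits that we kept split into $(1+\nu)D$ matchings. One of them has at least $r'-\nu n$ members.
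\end{proof}

\section{Proof of theorem \ref{main}}\label{sec-main}

A set \emph{saves} the class $c$ if its type is at most $\mu$ in every coordinate and smaller in coordinate $c$. We will choose $K$ disjoint sets inside a set $Y$ of size $O(h^2n)$, so that
\begin{equation}\label{saving}
|Y\cap C_c|\le\mu_cK-N\quad\text{for all }c,\qquad\text{where $N/n$ is substantial.}
\end{equation}
By lemma \ref{classes}(ii), these $K$ sets and the circuits given by lemma \ref{packing} number at least
$$
\frac{n}{d+1}+\frac N{d+1}-\nu n\ \ge\ \frac n{d+1}+n^{1-\eps}.
$$
Unused points can be added to any part. So we reach a contradiction once we make all these sets meet pairwise.

For each class $c$ fix a point $v_c\in C_c\setminus P_0$. If $A+v_c$ is a circuit and $|A|=d$, let $f_c(A)$ be the coefficient of $v_c$ when $o$ is written in the basis $A+v_c$. Thus $o-f_c(A)v_c\in\cone A$. For a circuit $\Delta$, let $f_c(\Delta)$ be the largest $s$ with $o-sv_c\in\cone\Delta$. If $\Delta[v_c]=A+v_c$, then $f_c(\Delta)=f_c(A)$, and we call $A$ the \emph{exit facet} of $\Delta$.

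Let $t_c$ be the largest number such that at most $h^7n^{d+1}$ circuits have $f_c(\Delta)<t_c$. We call these circuits \emph{$c$-short}. At least $h^7n^{d+1}$ circuits have $f_c(\Delta)\le t_c$. A $d$-set $A$ is \emph{$c$-low} if $A+v_c$ is a circuit and $f_c(A)\le t_c$. Note that:
\begin{itemize}
\item a $c$-low set meets every circuit that is not $c$-short;
\item all but a negligible family of the $c$-low sets save $c$, since $v_c\notin P_0$;
\item being $c$-low is determined by the signs of $O(1)$ multi-affine functions.
\end{itemize}

For a circuit $B$, let $N_c(B)$ be the number of pairs $(b,a)\in P^2$ such that $B[b]$ or $B[b][a]$ is $c$-short. The class $c$ is \emph{poor} if $N_c(B)\le\nu n^2$, for some negligible $\nu$, for at least a fraction $1/(2d+2)$ of the circuits $B$.

\subsection*{Case 1: no class is poor}

Since $g\le d+1$, there is a substantial $\alpha$ such that at least half of the circuits have $N_c(B)\ge\alpha n^2$ for all $c$. Let $E\subset P^{d+1}$ consist of these circuits, in all orderings. It has density $\Omega(1)$. Lemma \ref{linking} gives boxes $Z^0,Z^1,\dots,Z^g$, each containing $\Omega(n^{d+1})$ members of $E$. By lemma \ref{boxes} we may assume that all tuples of $Z^0$ are circuits.

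Fix $c$. Each $B\in E\cap Z^c$, together with a pair counted by $N_c(B)$, gives a $c$-short circuit. Its exit facet is $c$-low and contains at least $d-2$ points of $B$. Each $d$-set arises in $O(n^3)$ ways. So there is a substantial family of $c$-low sets that save $c$ and have $d-2$ points in distinct sides of $Z^c$.

Order the points of these sets, and keep the most common pattern of classes and sides. By lemma \ref{boxes} there is a box with substantial sides all of whose tuples have these three properties. By theorem \ref{crossing} it contains $N_c'$ disjoint tuples that meet pairwise, with $N'_c/n$ substantial.

Now choose $N\le h^2n$, with $N/n$ substantial, so that we can keep $N$ of these tuples for each $c$, all $K=gN$ of them disjoint. Their union $Y$ satisfies (\ref{saving}). Tuples kept for the same class meet. Tuples kept for different classes $c,c'$ use at least $d-5$ common positions of $Z^c$ and $Z^{c'}$, so they meet too.

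Apply lemma \ref{packing}, where $\mathcal W$ is the family of circuits that are $c$-short for some $c$, and $\mathcal L_b=\{B[b]:B\in Z^0\}$. All the resulting circuits contain $o$. Those outside $\mathcal W$ meet our $K$ tuples because the tuples are low. A member of $\mathcal L_b$ has $d$ points in distinct sides of $Z^0$, so it meets them because the boxes are linked. This settles the first case.

\subsection*{Case 2: some class is poor}

Say that class $1$ is poor, and let $\mathcal B$ be a family of $\Omega(n^{d+1})$ circuits with $N_1(B)\le\nu n^2$. We write $v,f,t$ for $v_1,f_1,t_1$, and ``short'' for ``$1$-short''. We will save many points of class $1$ and far fewer of the other classes. Some of the spare points of class $1$ will then be used to create the missing intersections.

\medskip\noindent\textbf{Step 1: thresholds.}
For $p\in P$, let $\tau_p$ be the largest number in $[0,t]$ such that at most $h^3n^d$ circuits through $p$ have $f<\tau_p$. Call a circuit $\Delta$ \emph{good} if $f(\Delta)\le\tau_p$ for all $p\in\Delta$. We claim that the good circuits form a substantial family.

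Let $S=\{p:\tau_p<t\}$. Each $p\in S$ lies in more than $h^3n^d$ circuits with $f\le\tau_p$, all of which are short. So $|S|\le(d+1)h^4n$. If $|S|\le h^7n/2$, then at least $h^7n^{d+1}/2$ circuits with $f\le t$ avoid $S$, and these are good. Otherwise, note that each $p\in S$ lies in at least $h^3n^d/2$ circuits that have $f\le\tau_p$ and contain no other point of $S$. These are good, and there are at least $h^{10}n^{d+1}/4$ of them. This proves the claim.

\medskip\noindent\textbf{Step 2: one direction for each other class.}
All points $a$ outside a negligible set satisfy $a\notin P_0$ and
\begin{equation}\label{typical}
\bigl|\{(B,b)\in\mathcal B\times P:\ B[b]\text{ or }B[b][a]\text{ is short}\}\bigr|\le\nu n^{d+2}.
\end{equation}
Call these points \emph{typical}. Let $\mathcal G$ be the family of $d$-sets $A$ of typical points such that $A+v$ is a balanced circuit and $f(A)\le\tau_p$ for all $p\in A$. The exit facets of good circuits show that $\mathcal G$ has substantial density $\alpha$. We regard each $A\in\mathcal G$ as a tuple, listed class by class in some fixed way. For $c\ge2$, let $p_c(A)$ be its first point of class $c$, and let $R_c(A)=A\setminus\{p_c(A)\}$.

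Call $a$ a \emph{$c$-partner} of $A$ if $R_c(A)+a\in\mathcal G$ and $\tau_a\ge\tau_{p_c(A)}$. Put $\theta=\alpha/(2d)$. Among the members of $\mathcal G$ with a given $R_c(A)$, at most $\theta n$ have fewer than $\theta n$ $c$-partners. So at least half of $\mathcal G$ has at least $\theta n$ $c$-partners for every $c\ge2$. By averaging, there are typical points $a_c\in C_c$, for $2\le c\le g$, and a substantial family $\mathcal A_0\subset\mathcal G$ whose members all have these points as partners. Write $s_c=\tau_{a_c}\le t$. Every $A\in\mathcal A_0$ satisfies
\begin{equation}\label{strip}
\begin{gathered}
A\text{ is $1$-low, and for each $c\ge2$ the set $R_c(A)+a_c+v$ is a circuit,}\\
\text{with } f(A)\le s_c\ \text{ and }\ f(R_c(A)+a_c)\le s_c .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 3: a planar picture.}
Fix $c\ge2$, and identify $(s,u)\in\R^2$ with the non-zero vector $o-sv-ua_c$. Let $\Sigma_c$ be the half-strip $0\le s\le s_c$, $u\ge0$.

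If $A$ satisfies (\ref{strip}), then $\cone R_c(A)$ contains a point $\kappa_c(A)\in\Sigma_c$. Its coordinates are the coefficients of $v$ and $a_c$ when $o$ is written in the basis $R_c(A)+a_c+v$. So $\cone A$ contains the segment from $(f(A),0)$ to $\kappa_c(A)$, which lies in $\Sigma_c$.

A circuit $\Delta$ is \emph{$c$-safe} if $f(\Delta[a_c])\ge s_c$. By the definition of $\tau_{a_c}$, at most $h^3n^{d+1}$ circuits are not $c$-safe. Let $\Delta$ be $c$-safe and write $\Delta[a_c]=F_\Delta+a_c$. Let $\ell_\Delta(s)$ be the coefficient of $a_c$ when $o-sv$ is written in this basis. The graph of $\ell_\Delta$ is a line. For $0\le s\le s_c$ we have $\ell_\Delta(s)\ge0$ and $(s,\ell_\Delta(s))\in\cone F_\Delta$. This has two consequences.
\begin{itemize}
\item[(a)] If $\ell_\Delta$ passes under $\kappa_c(A)$, then it crosses the segment above, so $F_\Delta$ meets $A$.
\item[(b)] If $\Delta$ is not short, then $\cone\Delta$ contains every $(s,u)\in\Sigma_c$ with $u\le\ell_\Delta(s)$.
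\end{itemize}

\medskip\noindent\textbf{Step 4: saving class $1$.}
Say that a class $c\ge2$ is \emph{crossed} for a family $\mathcal A\subset\mathcal A_0$ if there is a region $T_c$, as in (B), with the following properties. It contains $\kappa_c(A)$ for all $A\in\mathcal A$, and the lines of a substantial family of $c$-safe circuits pass under all of it. This property is inherited by subfamilies. Choose a substantial $\mathcal A\subset\mathcal A_0$ with as many crossed classes as possible. By (B$'$), if $c$ is not crossed then
\begin{equation}\label{uncrossed}
\{(A,\Delta):\ A\in\mathcal A,\ \Delta\text{ is $c$-safe},\ \ell_\Delta\text{ passes under }\kappa_c(A)\}\ \text{ is negligible.}
\end{equation}

Lemma \ref{linking} gives two boxes $Z,Z'\subset P^d$, each containing a substantial part of $\mathcal A$, such that every tuple of $Z$ is linked to every tuple of $Z'$. By Cramer's rule, (\ref{strip}) and the conditions $\kappa_c(A)\in T_c$ are determined by the signs of $O(1)$ multi-affine functions of $A$. So by lemma \ref{boxes} we may shrink $Z$, keeping it substantial, until each of its sides lies in one class and all its tuples save class $1$, satisfy (\ref{strip}), and have $\kappa_c(A)\in T_c$ for every crossed $c$.

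By theorem \ref{crossing}, $Z$ contains a family $\mathcal K$ of $\gamma n$ disjoint tuples that meet pairwise, with $\gamma$ substantial. We may assume $\gamma\le h^2$. Fix a substantial $\sigma\le h\gamma$ such that, for each crossed $c$, more than $\sigma n^{d+1}$ $c$-safe circuits have lines that pass under all of $T_c$.

\medskip\noindent\textbf{Step 5: saving the other classes.}
Let $\mathcal W_0$ be the family of circuits that are short, or fail to be $c$-safe for some $c\ge2$. For each $c\ge2$ in turn we find a substantial family $\mathcal F_c$ of sets that save $c$, and a family $\mathcal W_c$ of $O(\sigma n^{d+1})$ circuits, such that
\begin{equation}\label{goal}
\text{each member of $\mathcal F_c$ meets all of $\mathcal K$ and all circuits outside $\mathcal W_0\cup\mathcal W_c$.}
\end{equation}
In doing so we may replace $\mathcal K$ by a constant fraction of itself.

Suppose that $c$ is crossed. Let $(s^*,u^*)$ be a centrepoint of the points $\kappa_c(A)$, $A\in\mathcal K$. It lies in $T_c\cap\Sigma_c$. Let $u_0$ be the largest number such that at most $\sigma n^{d+1}$ $c$-safe circuits have $\ell_\Delta(s^*)<u_0$, and let $\mathcal W_c$ consist of these circuits. By the choice of $\sigma$ we have $u_0\le u^*$.

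At least $\sigma n^{d+1}$ $c$-safe circuits have $\ell_\Delta(s^*)\le u_0$. The line of each passes under $(s^*,u^*)$, and hence under at least a third of the points $\kappa_c(A)$. By (B$'$) we can keep a constant fraction of these circuits and a constant fraction of $\mathcal K$, so that all the lines pass under all the points. Let $\mathcal F_c$ consist of the sets $F_\Delta$ of the circuits we kept, omitting the negligible family of those for which $F_\Delta+a_c$ is unbalanced. They save $c$, and they meet all of $\mathcal K$ by (a). The cone of each contains a point $(s^*,u)$ with $0\le u\le u_0$. By (b), this point lies in the cone of every circuit outside $\mathcal W_0\cup\mathcal W_c$. So (\ref{goal}) holds.

Suppose now that $c$ is not crossed. By (\ref{uncrossed}), for most $A\in\mathcal A\cap Z'$ at most $\sigma n^{d+1}$ $c$-safe circuits have lines that pass under $\kappa_c(A)$. Apply (B) to the lines of the $c$-safe circuits, with $\theta=\sigma$. Some region contains $\kappa_c(A)$ for a substantial family of such $A$. Let $\mathcal F_c$ consist of the corresponding sets $R_c(A)$. Let $\mathcal W_c$ consist of the $c$-safe circuits whose lines pass under some point of the region. There are at most $2\sigma n^{d+1}$ of them. The members of $\mathcal F_c$ save $c$. They meet all of $\mathcal K$ because $Z$ and $Z'$ are linked, and they meet every circuit outside $\mathcal W_0\cup\mathcal W_c$ by (b). Again (\ref{goal}) holds.

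\medskip\noindent\textbf{Step 6: the partition.}
Let $\mathcal W=\mathcal W_0\cup\mathcal W_2\cup\dots\cup\mathcal W_g$, which has $O(h^3n^{d+1})$ members. If $B[b]\in\mathcal W_0$, then $B[b]$ or some $B[b][a_c]$ is short. By (\ref{typical}) and the choice of $\mathcal B$, this happens for a negligible family of pairs $(B,b)\in\mathcal B\times P$. So each point $b$ outside a negligible set lies in $\Omega(n^d)$ circuits that are not in $\mathcal W_0$.

For all but $O(\sigma n)$ of these points, at least half of these circuits are outside $\mathcal W$, and we let $\mathcal L_b$ consist of those. For the $O(\sigma n)$ remaining points, we let $\mathcal L_b$ consist of all circuits through $b$ outside $\mathcal W_0$.

Choose $N\le\sigma n$, with $N/n$ substantial, so that we can pick $N$ members of each $\mathcal F_c$, all disjoint. Delete from $\mathcal K$ the tuples that share a point with them. Since $\sigma\le h\gamma$, there remain $\Omega(\gamma n)$ tuples. The picked sets and the remaining tuples are our $K$ sets.

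Next reserve $(d+1)M$ unused points of $C_1$, where $M$ is a large constant multiple of $\sigma n$. By Tverberg's theorem they contain $M$ disjoint sets whose convex hulls have a common point. We call these sets \emph{anchors}. Let $Y$ consist of the $K$ sets and the reserved points. Each class $c\ge2$ is saved $N$ times. Class $1$ is saved $\Omega(\gamma n)$ times, which is much more than $(d+1)M+N$. So (\ref{saving}) holds.

Apply lemma \ref{packing}. None of the resulting circuits is in $\mathcal W_0$, and only $O(\sigma n)$ are in $\mathcal W$. Add a different anchor to each of those in $\mathcal W$, and to each set picked from an $\mathcal F_c$. We check that any two parts meet.
\begin{itemize}
\item Two circuits share $o$.
\item Two members of $\mathcal K$ meet by construction.
\item A member of $\mathcal K$ is $1$-low and no circuit we use is short, so they meet.
\item A set from $\mathcal F_c$ meets the members of $\mathcal K$ and the circuits outside $\mathcal W$, by (\ref{goal}).
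\item In every other pair both parts contain an anchor.
\end{itemize}
This settles the second case, and proves theorem \ref{main}. \qed

\section{Remarks on the proof}\label{sec-remarks}

The assumption $d\ge75$ is used only in the union bound of lemma \ref{linking}, and we have not tried to optimise it. Some assumption is needed, since Reay's conjecture is true in the plane. The proof says nothing about $3\le d\le74$. It also gives no explicit value of $r$ from which the conjecture fails, and it does not apply when $r$ is small compared with $d$.

Points on the moment curve show that $T(d,r,2)\ge r(\lfloor d/2\rfloor+1)$, because any $\lfloor d/2\rfloor$ of them span a face of their convex hull. Our saving of $r^{1-\eps}$ points is far from this bound. We do not know whether $T(d,r,2)\le(d+1-\beta)r$ for some $\beta=\beta(d)>0$ and all large $r$.

Finally, we only treat $k=2$. The partitions in section \ref{sec-main} use different points of intersection for different pairs of parts, and three parts need not have a common point. It remains to decide whether Reay's conjecture fails for every fixed $k$ once $d$ and $r$ are large.

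\begin{thebibliography}{99}

\bibitem{Asa18} M. Asada, R. Chen, F. Frick, F. Huang, M. Polevy, D. Stoner, L. H. Tsang and Z. Wellner, \emph{On Reay's relaxed Tverberg conjecture and generalizations of Conway's thrackle conjecture}, Electron. J. Combin. \textbf{25} (2018).

\bibitem{BS18} I. B\'ar\'any and P. Sober\'on, \emph{Tverberg's theorem is 50 years old: a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem{BV98} I. B\'ar\'any and P. Valtr, \emph{A positive fraction Erd\H{o}s--Szekeres theorem}, Discrete Comput. Geom. \textbf{19} (1998), 335--342.

\bibitem{BMZ15} P. V. M. Blagojevi\'c, B. Matschke and G. M. Ziegler, \emph{Optimal bounds for the colored Tverberg problem}, J. Eur. Math. Soc. \textbf{17} (2015), 739--754.

\bibitem{CF90} B. Chazelle and J. Friedman, \emph{A deterministic view of random sampling and its use in geometry}, Combinatorica \textbf{10} (1990), 229--249.

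\bibitem{FPS16} J. Fox, J. Pach and A. Suk, \emph{A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing}, SIAM J. Comput. \textbf{45} (2016), 2199--2223.

\bibitem{GRS90} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, 1990.

\bibitem{KM15} P. Keevash and R. Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. \textbf{233} (2015).

\bibitem{Mat92} J. Matou\v{s}ek, \emph{Efficient partition trees}, Discrete Comput. Geom. \textbf{8} (1992), 315--334.

\bibitem{Mat02} J. Matou\v{s}ek, \emph{Lectures on discrete geometry}, Springer, 2002.

\bibitem{MR00} M. Molloy and B. Reed, \emph{Near-optimal list colorings}, Random Structures Algorithms \textbf{17} (2000), 376--402.

\bibitem{PRT21} J. Pach, N. Rubin and G. Tardos, \emph{Planar point sets determine many pairwise crossing segments}, Adv. Math. \textbf{386} (2021), 107779.

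\bibitem{PS16} M. A. Perles and M. Sigron, \emph{Some variations on Tverberg's theorem}, Israel J. Math. \textbf{216} (2016), 957--972.

\bibitem{Rea79} J. R. Reay, \emph{Several generalizations of Tverberg's theorem}, Israel J. Math. \textbf{34} (1979), 238--244.

\bibitem{Rub24} N. Rubin, \emph{Improved bounds for point selections and halving hyperplanes in higher dimensions}, arXiv:2403.00412 (2024).

\bibitem{Sin64} R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{Sob15} P. Sober\'on, \emph{Equal coefficients and tolerance in coloured Tverberg partitions}, Combinatorica \textbf{35} (2015), 235--252.

\bibitem{Sob26} P. Sober\'on, \emph{The topological B\'ar\'any--Larman conjecture for prime numbers}, arXiv:2609.37876 (2026).

\bibitem{Tve66} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

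\bibitem{Wag03} U. Wagner, \emph{On $k$-sets and applications}, Ph.D. thesis, ETH Z\"urich, 2003.

\end{thebibliography}

\end{document}
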